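\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\partial}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{The Bethe ansatz conjecture for $\gl(m|n)$ Gaudin models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
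We find the spectrum of the $\gl(m|n)$ Gaudin model on tensor products of typical or polynomial simple modules, for arbitrary complex highest weights and arbitrary distinct evaluation points. The singular eigenvectors of typical weight correspond bijectively to Fuchsian ratios of differential operators of orders $m$ and $n$ with scalar monodromy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gaudin model is the quasiclassical limit of the Knizhnik-Zamolodchikov equations. For the Lie superalgebra $\g=\gl(m|n)$ it depends on finite-dimensional simple modules $L_1,\dots,L_k$ and distinct points $z_1,\dots,z_k\in\CC$. Its Hamiltonians are the coefficients of the pseudodifferential operator
\begin{equation}
\Ber\Big(\delta_{ij}\p-(-1)^{|i|}\sum_{a=1}^k\frac{E_{ij}^{(a)}}{u-z_a}\Big)=\p^{m-n}+\sum_{r\ge1}H_r(u)\,\p^{m-n-r},\qquad \p=\frac{d}{du},
\end{equation}
acting on $L_1\otimes\dots\otimes L_k$ (\cite{MR}). On a joint eigenvector this operator becomes a scalar operator $R$. The problem is to say which $R$ occur, and with how many eigenvectors.

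For $n=0$ the answer is known as the Bethe ansatz conjecture. Singular eigenvectors, up to scalars, correspond bijectively to Fuchsian differential operators with prescribed exponents and no monodromy. This was proved by Mukhin, Tarasov and Varchenko \cite{MTV}, and for simple Lie algebras by Rybnikov \cite{Ry}.

For $n>0$, Huang, Mukhin, Vicedo and Young \cite{HMVY} attached to a solution of the Bethe equations a ratio $R=D_0D_1^{-1}$ of differential operators. They conjectured that for polynomial modules the singular eigenvectors are in bijection with certain superspaces $\ker D_0\oplus\ker D_1$ of rational functions. Feigin, Rybnikov and Uvarov \cite{FRU} approached this question through Deligne's category and showed that a ratio of operators without monodromy is a pseudodifferential operator without monodromy. The case of $\gl(1|1)$ is treated in \cite{Lu}. In higher rank the closest results are those of Cheong and Lam \cite{CL}. For polynomial modules they proved that the singular space is cyclic over the Gaudin algebra, and expressed the eigenvalues through the differential operators of an auxiliary $\gl_N$ model. Cao, Cheong and Lam \cite{CCL} extended this to a class of unitarizable modules, including infinite-dimensional ones. However, the finite-dimensional simple modules of $\gl(m|n)$ depend on a complex parameter, and most of them are neither polynomial nor unitarizable. For such modules we know of no earlier description of the spectrum in higher rank.

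We prove the Bethe ansatz conjecture for all typical modules and all polynomial modules (Theorem \ref{main}). Suppose that each $L_a$ is of one of these two kinds, and let $\nu$ be a typical weight. Then the singular eigenvectors of weight $\nu$ are in bijection with the Fuchsian ratios $D_0D_1^{-1}$ of orders $(m,n)$ that have prescribed indicial functions and scalar monodromy, and satisfy a holomorphy condition at the points carrying atypical modules. No genericity is required of the points or of the weights. For arbitrary simple $L_a$ we describe the spectrum up to replacing each $L_a$ by a module with the same central character. We state the local conditions in terms of $R$, as in the case $n=0$, and do not rewrite them as the Wronskian conditions of \cite{HMVY}. Atypical $\nu$ is covered only for polynomial modules.

The method comes from the work of Etingof, Motorin, Varchenko and Zhu \cite{EMVZ}. There Howe duality turns the rank of a general linear group into a highest weight, in a model whose size does not depend on the rank, and statements proved for large integer ranks are continued to complex ones. We read this in the opposite direction. For an integer $\gamma\ge0$, the Kac module of highest weight $((\gamma+n)^m|0^n)$ is Howe dual to a character of $GL_{\gamma+n}$, so its continuous parameter is a rank. At such $\gamma$ the eigenvalues are given by spaces of polynomials whose degrees grow with $\gamma$. We replace these spaces by triples of functions with a fixed number of unknown coefficients, and then let $\gamma$ be complex.

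Interpolation alone would only reach generic $\gamma$. To reach all $\gamma$ we show that the scheme of triples becomes smooth at any given point once enough copies of the vector representation are split off from the Kac modules. The rest of the argument adapts the use of Weyl modules and Gorenstein algebras in \cite{MTV}. The triples themselves are a differential version of the $Q$-systems of super spin chains (see \cite{CLV}).

Section 2 fixes notation and defines the relevant operators, which we call opers. Section 3 introduces the scheme of triples and proves its smoothness. In Section 4 we use the duality to show that the singular vectors form a line bundle on the smooth locus of this scheme. The main theorem is proved in Section 5, and the appendix works out the case $m=n=1$.

\section{Preliminaries}

\subsection{General linear superalgebras.}
Let $\g=\gl(m|n)$. Since $\gl(m|n)\cong\gl(n|m)$, we assume $m\ge n\ge1$, and we put $t=m-n$. The vector representation is denoted by $V$. Finite-dimensional modules are assumed semisimple over the even part $\g_{\bar0}$, and we ignore their parity.

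A weight $\lambda=(\lambda_1,\dots,\lambda_m|\lambda_{m+1},\dots,\lambda_{m+n})\in\CC^{m+n}$ is dominant if $\lambda_i-\lambda_{i+1}\in\ZZ_{\ge0}$ for $i\ne m$. It then defines a Kac module $K(\lambda)$ with simple quotient $L(\lambda)$. Let $|\lambda|$ be the sum of all its coordinates, and put
\begin{equation}
A_i(\lambda)=\lambda_i+t-i,\qquad B_j(\lambda)=\lambda_{m+j}+n-j,\qquad
\rho_\lambda(s)=\frac{\prod_{i=1}^m(s-A_i(\lambda))}{\prod_{j=1}^n(s+B_j(\lambda)+1)}.
\end{equation}
The function $\rho_\lambda$ encodes the central character of $L(\lambda)$. A dominant weight is \emph{typical} if there is no cancellation in this fraction. Clearly a typical weight is the only dominant weight with its function $\rho_\lambda$.

For typical $\nu$ the module $K(\nu)=L(\nu)$ is projective, and it is not a composition factor of any other Kac module (\cite{Kac}). Hence the space $\Sing_\nu Y=\Hom_\g(K(\nu),Y)$ of singular vectors of weight $\nu$ is an exact functor of $Y$.

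The \emph{polynomial} simple modules are the summands of the powers $V^{\otimes d}$. They are labelled by partitions $\mu$ with $\mu_{m+1}\le n$. The highest weight has $\lambda_i=\mu_i$ for $i\le m$ and $\lambda_{m+j}=\max(\mu'_j-m,0)$, and it is typical iff $\mu_m\ge n$. Write $(s)_r=\Gamma(s+1)/\Gamma(s-r+1)$ for $r\in\ZZ$. Adding boxes one at a time gives
\begin{equation}\label{contents}
\rho_\lambda(s)=(s)_t\prod_{\square\in\mu}\frac{s-t-c(\square)}{s-t-c(\square)+1},
\end{equation}
where $c(\square)$ is the content. So distinct polynomial weights have distinct functions $\rho_\lambda$.

\subsection{Pseudodifferential operators.}
We use the rule $\p^{-1}g=\sum_{r\ge0}(-1)^rg^{(r)}\p^{-r-1}$. An operator
\begin{equation}
R=\p^t+\sum_{r\ge1}b_r(u)\p^{t-r},\qquad b_r\in\CC(u),
\end{equation}
is \emph{Fuchsian} if each $b_r$ has poles only at $z_1,\dots,z_k$, of order at most $r$, and $b_r=O(u^{-r})$ at infinity. Its \emph{indicial function} at $z_a$ is the series
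\[
(s)_t+\sum_{r\ge1}\beta_r\,(s)_{t-r}\in\CC((s^{-1})),
\]
where $\beta_r$ is the coefficient of $(u-z_a)^{-r}$ in $b_r$. At infinity we use the coefficient of $u^{-r}$ instead. Thus the indicial function is the leading coefficient in the formal action of $R$ on the $s$-th power. We will need the identity
\begin{equation}\label{waring}
\sum_{r\ge0}(-1)^r(b)_r\,(s)_{-r-1}=\frac1{s+b+1},
\end{equation}
which says that $\p^{-1}u^b$ acts on $u^s$ by integration.

Let $D_1$ be a monic differential operator of order $n$, and let $y_1,\dots,y_n$ be a basis of its kernel. Define $g_1,\dots,g_n$ by $\sum_jy_j^{(r)}g_j=\delta_{r,n-1}$ for $0\le r<n$. These functions form a basis of the kernel of the adjoint operator $D_1^*$, and variation of constants gives (see \cite{Di})
\begin{equation}\label{variation}
D_1^{-1}=\sum_jy_j\p^{-1}g_j,\qquad \sum_jy_jI_j=1,\qquad\text{where } I_j:=\p^{-1}g_jD_1 .
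\end{equation}
Each $I_j$ is a differential operator. If $Q_j'=g_jf$ for all $j$, then $\varphi=\sum_j y_jQ_j$ satisfies $D_1\varphi=f$ and $I_j\varphi=Q_j$.

\subsection{The Gaudin algebra.}
Put $E_{ij}(u)=\sum_{s\ge0}(E_{ij}\otimes\zeta^s)u^{-s-1}$, a series with coefficients in the current algebra $\g[\zeta]$. Let $\Delta_1,\dots,\Delta_{m+n}$ be the diagonal entries in the Gauss decomposition of the matrix $(\delta_{ij}\p-(-1)^{|i|}E_{ij}(u))$, and let
\begin{equation}
\Ber=\Delta_1\cdots\Delta_m\,\Delta_{m+1}^{-1}\cdots\Delta_{m+n}^{-1}=\p^t+\sum_{r\ge1}H_r(u)\p^{t-r}.
\end{equation}
The coefficients of the series $H_r(u)$ commute with each other and with $\g$ (\cite{MR,HM}). They generate the \emph{Gaudin algebra}. We have $H_1(u)=-\sum_iE_{ii}(u)$. An \emph{eigenvalue} is a scalar operator $R$ by which $\Ber$ acts on some nonzero vector.

For a $\g$-module $L$, let $L(z)$ be the evaluation module of $\g[\zeta]$ at $z$. Fix distinct points $z_1,\dots,z_k$. For a sequence $\bl=(\lambda^{(1)},\dots,\lambda^{(k)})$ of dominant weights, put
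\begin{equation}
\Sing(\bl,\nu)=\Sing_\nu\big(L(\lambda^{(1)})(z_1)\otimes\dots\otimes L(\lambda^{(k)})(z_k)\big).
\end{equation}

\begin{lem}\label{fuchs}
Every eigenvalue on $\Sing(\bl,\nu)$ is Fuchsian, with indicial function $\rho_{\lambda^{(a)}}$ at $z_a$ and $\rho_\nu$ at infinity.
\end{lem}

\begin{proof}
Give the $s$-th derivative of $E_{ij}(u)$ the degree $s+1$. Then $H_r(u)$ is a homogeneous polynomial of degree $r$ in these derivatives, which gives the bounds on poles. The leading coefficient at $z_a$ is the Hamiltonian of the one-point model acting in the $a$-th factor. At infinity it is the same element acting diagonally. This element is central in $U(\g)$, so it may be computed on a singular vector. On a singular vector of weight $\lambda$ the one-point operator acts by
\[
\Big(\p-\frac{\lambda_1}u\Big)\cdots\Big(\p-\frac{\lambda_m}u\Big)\Big(\p+\frac{\lambda_{m+1}}u\Big)^{-1}\cdots\Big(\p+\frac{\lambda_{m+n}}u\Big)^{-1},
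\]
which sends $u^s$ to $\rho_\lambda(s)u^{s-t}$.
\end{proof}

\subsection{Opers.}\label{opers}
Put $\Phi_0=\prod_a(u-z_a)^{\lambda^{(a)}_1}$ and $\Phi_1=\prod_a(u-z_a)^{\lambda^{(a)}_{m+1}}$. An \emph{oper of type} $(\bl,\nu)$ is an operator $R$ such that
\begin{itemize}
\item[(O1)] $R$ is Fuchsian, with indicial function $\rho_{\lambda^{(a)}}$ at $z_a$ and $\rho_\nu$ at infinity;
\item[(O2)] $R=D_0D_1^{-1}$, where $D_0,D_1\in\CC(u)[\p]$ are monic of orders $m,n$, all solutions of $D_0$ lie in $\Phi_0\CC(u)$, and all solutions of $D_1$ lie in $\Phi_1^{-1}\CC(u)$.
\end{itemize}
Condition (O2) says that the numerator and the denominator have scalar monodromy. For integral weights they have no monodromy. We say that $R$ is \emph{of polynomial type at} $z_a$ if the functions in $\ker D_1^*$ and in $D_1(\ker D_0)$ are holomorphic at $z_a$.

Since $\rho_\lambda=(s)_t-|\lambda|(s)_{t-1}+\dots$, every oper satisfies
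\begin{equation}\label{b1}
b_1(u)=-\sum_a\frac{|\lambda^{(a)}|}{u-z_a},\qquad |\nu|=\sum_a|\lambda^{(a)}|.
\end{equation}

Adding $c\,(1^m|(-1)^n)$ to $\lambda^{(a)}$ and to $\nu$ amounts to tensoring with a one-dimensional module. It replaces $R$ by $(u-z_a)^cR\,(u-z_a)^{-c}$, both for eigenvalues and for opers, and multiplies $\ker D_1^*$ by $(u-z_a)^{-c}$. We call this a \emph{twist at} $z_a$.

\section{Opers and triples}

\subsection{The linear system of a ratio.}
Let $R=D_0D_1^{-1}$, and let $R_+$ be the differential part of $R$. By \eqref{variation},
\begin{equation}\label{integral}
R=R_++\sum_{j=1}^nh_j\p^{-1}g_j,\qquad h_j=D_0(y_j).
\end{equation}
This is the form familiar from the constrained KP hierarchy. To it we attach the system
\begin{equation}\label{system}
Q_j'=g_jf\quad(1\le j\le n),\qquad R_+f+\sum_jh_jQ_j=0 .
\end{equation}
We have $D_0=R_+D_1+\sum_j h_jI_j$. So the map $\varphi\mapsto(D_1\varphi,I_1\varphi,\dots,I_n\varphi)$ is an isomorphism from $\ker D_0$ onto the solution space of \eqref{system}, with inverse $\varphi=\sum_j y_jQ_j$.

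Conversely, let $R$ have the form \eqref{integral} with linearly independent $g_j$. Let $D_1$ be the monic operator such that the $g_j$ span $\ker D_1^*$. Then $D_0=RD_1$ is a differential operator, and the same statements hold.

The \emph{degree} of a nonzero element of $u^c\CC((u^{-1}))$ is the exponent of its leading term. The element is \emph{monic} if its leading coefficient is $1$.

\begin{lem}\label{infinity}
Let $\nu$ be typical, and write $A_i=A_i(\nu)$, $B_j=B_j(\nu)$. Suppose that $R$ has the form \eqref{integral}, with $h_j,g_j\in\CC((u^{-1}))$ and with the $g_j$ monic of strictly decreasing degrees. Suppose that $b_r=O(u^{-r})$ and that the indicial function at infinity is $\rho_\nu$. Then:
\begin{enumerate}
\item $\deg g_j=B_j$ and $\deg h_j=-t-1-B_j$. In particular the $h_j$ are linearly independent.
\item Every nonzero solution of \eqref{system} in $u^c\CC((u^{-1}))$ has $f\ne0$, $\deg f\in\{A_1,\dots,A_m\}$ and $\deg Q_j=\deg f+B_j+1$.
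\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta_j=\deg g_j$ and $\omega=\max_j(\deg h_j+\beta_j)$. The coefficient of $u^{\omega-r}$ in $b_{t+r+1}$ is $(-1)^r\sum_j\epsilon_j(\beta_j)_r$, where $\epsilon_j$ is the coefficient of $u^{\omega-\beta_j}$ in $h_j$. As the $\beta_j$ are distinct, it is nonzero for some $r$. Hence $\omega\le-t-1$.

Let $\delta_j$ be the coefficient of $u^{-t-1-\beta_j}$ in $h_j$. By \eqref{waring},
\[
\rho_\nu(s)=\rho_+(s)+\sum_j\frac{\delta_j}{s+\beta_j+1},
\]
where the polynomial $\rho_+$ is the indicial function of $R_+$. The left side has $n$ distinct poles. So all $\delta_j$ are nonzero and $\beta_j=B_j$, which proves (1).

For (2), let $e$ be the largest of the numbers $\deg f$ and $\deg Q_j-B_j-1$; they differ by integers. Let $c_0$ be the coefficient of $u^e$ in $f$, and $c_j$ that of $u^{e+B_j+1}$ in $Q_j$. Then
\[
(e+B_j+1)c_j=c_0,\qquad \rho_+(e)c_0+\sum_j\delta_jc_j=0 .
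\]
If $c_0=0$, the first equations leave exactly one nonzero $c_j$, which contradicts the last one. So $c_0\ne0$. It follows that $c_j=c_0/(e+B_j+1)\neq 0$ and $\rho_\nu(e)=0$.
\end{proof}

\begin{prop}\label{opertriple}
Let $R$ be an oper of type $(\bl,\nu)$, where $\nu$ is typical and $\Phi_1$ is rational. Then $\ker D_1^*$ has a basis of monic rational functions $g_j$ of degrees $B_j(\nu)$. The system \eqref{system} has a basis of solutions $(f_i,Q_{i1},\dots,Q_{in})$ in $\Phi_0\CC(u)$, with $f_i$ monic of degree $A_i(\nu)$ and $\deg Q_{ij}=A_i(\nu)+B_j(\nu)+1$. All these functions are holomorphic away from the $z_a$, and also at each $z_a$ where $R$ is of polynomial type.
\end{prop}

\begin{proof}
The functions $y_j,g_j,h_j$ are rational, and the solutions of \eqref{system} lie in $\Phi_0\CC(u)$ by (O2). The statements on degrees follow from Lemma \ref{infinity}, since the solution space has dimension $m$.

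Let $z\notin\{z_1,\dots,z_k\}$, and consider the rational function $\kappa(u,v)=\sum_jh_j(u)g_j(v)$. Its Taylor coefficients in $v-u$ are constant multiples of the coefficients of $R$, so they are regular at $u=z$. Thus $\kappa$ is a formal power series in $u-z$ and $v-z$, and is therefore regular at $(z,z)$. The $g_j$ are linearly independent, and so are the $h_j$. Hence all $h_j$ and $g_j$ are regular at $z$. Now \eqref{system} is a nonsingular linear system at $z$ (for $t=0$ we eliminate $f$), so its solutions are holomorphic there.

If $R$ is of polynomial type at $z_a$, then $f_i$ and $g_j$ are holomorphic at $z_a$ by definition. So is their primitive $Q_{ij}$.
\end{proof}

The independence of the $h_j$ also shows that the span of the $g_j$, and with it the pair $D_0,D_1$, is determined by $R$.

\subsection{The scheme of triples.}\label{triples}
Fix a finite set $S$ of cardinality $l\ge0$, and integers
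\[
e_1>\dots>e_m\ge l,\qquad B_1>\dots>B_n\ge0 .
\]
For $\gamma=(\gamma_a)$ and $z=(z_a)$ in $\CC^S$ put
\[
\Phi=\prod_{a\in S}(u-z_a)^{\gamma_a},\qquad \pi=\prod_{a\in S}(u-z_a),\qquad A_i=e_i+\sum_{a\in S}\gamma_a .
\]
Let $\nu=\nu(\gamma)$ be the weight with $A_i(\nu)=A_i$ and $B_j(\nu)=B_j$. Let $\cB$ be the variety of pairs $(\gamma,z)$ such that $\nu(\gamma)$ is typical and the $z_a$ are distinct. It is smooth, affine and irreducible.

A \emph{triple} over $(\gamma,z)$ is a collection of functions
\begin{equation}
f_i=\Phi p_i,\qquad g_j,\qquad Q_{ij}=\Phi\pi q_{ij}\qquad\text{with}\qquad Q_{ij}'=f_ig_j ,
\end{equation}
where $p_i,g_j,q_{ij}$ are polynomials subject to the following normalization:
\begin{itemize}
\item $p_i$ is monic of degree $e_i$ and contains no monomial $u^{e_{i'}}$ with $i'>i$;
\item $g_j$ is monic of degree $B_j$ and contains no monomial $u^{B_{j'}}$ with $j'>j$;
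\item $\deg q_{ij}\le e_i+B_j+1-l$.
\end{itemize}
Explicitly, the equations are
\begin{equation}\label{equations}
\pi q_{ij}'+\Big(\sum_{a\in S}\frac{(\gamma_a+1)\pi}{u-z_a}\Big)q_{ij}=p_ig_j .
\end{equation}
They define an affine scheme $\cU$ over $\cB$. Its presentation involves $\gamma$ only as a parameter in \eqref{equations}. The number of unknowns minus the number of equations is
\begin{equation}\label{count}
d:=\sum_i(e_i-m+i)+\sum_j(B_j-n+j)-mn(l-1)=|\nu|-\sum_{a\in S}m(\gamma_a+n).
\end{equation}

To a triple $x$ we attach the operator
\begin{equation}\label{Rx}
R(x)=\p^t+\sum_{r=0}^{t-1}c_r\p^r+\sum_{j=1}^nh_j\p^{-1}g_j ,
\end{equation}
whose $m$ coefficients $c_r,h_j$ are defined by requiring that each $(f_i,Q_{i1},\dots,Q_{in})$ solve \eqref{system}. This is a linear system for $c_r,h_j$, with rows $(f_i^{(r)}\,|\,Q_{ij})$. Its leading coefficients at infinity form the matrix with rows
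\[
\Big((A_i)_r\ \Big|\ \frac1{A_i+B_j+1}\Big).
\]
This matrix is invertible. Indeed, a relation between its columns would be a nonzero rational function whose numerator has degree less than $m$ and vanishes at $A_1,\dots,A_m$.

By Cramer's rule, $c_r=O(u^{r-t})$ and $h_j=O(u^{-t-1-B_j})$. Moreover the coefficients $b_{r,s}$ in the expansions $b_r(u)=\sum_{s\ge0}b_{r,s}u^{-r-s}$ of $R(x)$ are regular functions on $\cU$. The indicial function at infinity has denominator $\prod_j(s+B_j+1)$ and a monic numerator of degree $m$ vanishing at the $A_i$, so it equals $\rho_\nu$. At a closed point $x$ the $c_r$ and $h_j$ are rational. By the remarks preceding Lemma \ref{infinity},
\begin{equation}\label{ratio}
R(x)=D_0D_1^{-1},\quad \ker D_1\subset\CC(u),\quad \ker D_0\subset\Phi\,\CC(u),
\end{equation}
where $\ker D_1^*$ is spanned by the $g_j$ and $D_1(\ker D_0)$ is spanned by the $f_i$.

\begin{lem}\label{generate}
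The algebra $\cO(\cU)$ is generated over $\cO(\cB)$ by the functions $b_{r,s}$.
\end{lem}

\begin{proof}
The construction makes sense when the $z_a$ are allowed to coincide, and we prove the lemma for this larger scheme. Its coordinate ring is nonnegatively graded by rescaling $u$. The $z_a$ have degree $1$, and $b_{r,s}$ has degree $s$. The part of degree zero is the ring of functions of $\gamma$, because the leading coefficient of $q_{ij}$ equals $1/(A_i+B_j+1)$. For each $\gamma$ the vertex of the cone is the triple with $z=0$, $f_i=u^{A_i}$ and $g_j=u^{B_j}$. By the graded Nakayama lemma it is enough to show that a first order deformation of this triple is trivial if it fixes $\gamma$, $z$ and $R$.

Denote the first order terms by a dot. The operator $R$ determines $R_+$ and the function $\sum_jh_j(u)g_j(v)$. So $\dot R_+=0$ and
\[
\sum_jh_j(u)\dot g_j(v)+\sum_j\dot h_j(u)g_j(v)=0 .
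\]
The $h_j$ are independent by Lemma \ref{infinity}(1), so each $\dot g_j$ lies in the span of the $u^{B_{j'}}$. The normalization gives $\dot g_j=0$, and then $\dot h_j=0$. Hence $(\dot f_i,\dot Q_{i1},\dots,\dot Q_{in})$ solves \eqref{system}. By the normalization, $\dot f_i$ contains none of the monomials $u^{A_{i'}}$. Lemma \ref{infinity}(2) now shows that this solution is zero.
\end{proof}

\subsection{Smoothness.}
Let $M\ge0$ be an integer. Replacing $\gamma_a$ by $\gamma_a-M$ and $e_i$ by $e_i+lM$ does not change $\nu$, and increases $d$ by $lmM$. Denote the resulting scheme by $\cU^{(M)}\to\cB^{(M)}$. After a triangular change of the basis $f_i$, the functions of a triple $x\in\cU$ form a triple $x_M\in\cU^{(M)}$, and $R(x_M)=R(x)$.

\begin{prop}\label{smooth}
Let $x$ be a closed point of $\cU$. For all large $M$ the morphism $\cU^{(M)}\to\cB^{(M)}$ is smooth at $x_M$, of relative dimension $d+lmM$.
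\end{prop}

\begin{proof}
We show that the Jacobian of \eqref{equations} is surjective, even if the $g_j$ are held fixed. Let $F_M(A)$ be the space of elements of $\Phi\pi^{-M}\CC[u]$ of degree at most $A$. It suffices to prove, for each $i$, that the map
\[
T:F_M(A_i)\oplus\bigoplus_jF_{M-1}(A_i+B_j+1)\to\bigoplus_jF_M(A_i+B_j),\qquad (f,Q_j)\mapsto(fg_j-Q_j')_j ,
\]
is onto. The normalization of $p_i$ does not matter here. Indeed, $\ker T$ contains $(f_{i'},Q_{i'1},\dots,Q_{i'n})$ for $i'\ge i$, and these $f_{i'}$ span a complement to the normalized variations of $f_i$. If $l=0$, then $T$ is onto because polynomials have primitives. So let $l\ge1$.

We first treat $M=\infty$. Put $F(A)=\bigcup_MF_M(A)$ and $Y=\mathbb{P}^1\setminus\{z_a\}_{a\in S}$. The curve $Y$ is affine and contains $\infty$. Each $F(A)$ is an invertible $\cO(Y)$-module, so the target $\mathcal{F}=\bigoplus_jF(A_i+B_j)$ is projective of rank $n$. Let $\mathcal{N}$ be the largest $\cO(Y)$-submodule of $\mathcal{F}$ contained in the image of $T$. It contains $fg$ for all $f\in F(A_i)$, where $g=(g_1,\dots,g_n)$.

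Let $\eta$ be a polynomial of degree at most $1$. For $h\in\mathcal{N}$ and $\phi\in\cO(Y)$ we have
\[
\phi\,(\eta h)'=(\phi\eta h)'-(\phi'\eta)\,h .
\]
The first term on the right is in the image of $T$. So is the second, since $\phi'\eta\in\cO(Y)$. Therefore $(\eta h)'\in\mathcal{N}$. Since $(\eta f)'\in F(A_i)$, induction shows that $\mathcal{N}$ contains $f\cdot(\eta\p)^rg$ for all $r\ge0$ and $f\in F(A_i)$.

These elements span the fibre of $\mathcal{F}$ at every point of $Y$. At a finite point take $\eta=1$: the derivatives of $g$ span $\CC^n$, because the $g_j$ are linearly independent polynomials. At infinity take $\eta=u$: the leading coefficients $(B_j^r)_j$ form a Vandermonde matrix. Thus $\mathcal{N}=\mathcal{F}$, and $T$ is onto for $M=\infty$.

It remains to pass to finite $M$. For large $M$ the leading coefficients at the points $z_a$ identify both $F_M(A+1)/F_{M-1}(A+1)$ and $F_{M+1}(A)/F_M(A)$ with $\CC^S$. Differentiation induces the diagonal map with entries $\gamma_a-M$ between them, which is invertible. So the cokernel of $\p:F_{M-1}(A+1)\to F_M(A)$ stabilizes to a finite-dimensional space, the cokernel for $M=\infty$. By the previous step, finitely many elements $fg$ span the sum of these cokernels over $j$. For large $M$ the corresponding $f$ lie in $F_M(A_i)$.
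\end{proof}

\section{Duality and interpolation}

\subsection{Howe duality.}
Under the Howe duality for $(\gl(m|n),\gl_r)$, the singular spaces in tensor products of polynomial modules become multiplicity spaces for $\gl_r$. Huang and Mukhin \cite{HM} express $\Ber\cdot\p^{-t}$ through elements of $U(\gl_r)$ that do not depend on $m$ and $n$. We use their result in the following form, for which see also \cite{CL}.

\begin{thm}[\cite{HM,CL}]\label{howe}
Suppose that all weights in $\bl$, and $\nu$, are polynomial, and let $N$ be large. Then $\Sing(\bl,\nu)$ is isomorphic to the singular space for $\gl_N$ labelled by the same partitions. The isomorphism takes $\Ber\cdot\p^{N-t}$ to the column determinant of $(\delta_{ij}\p-E_{ij}(u))_{i,j\le N}$.
\end{thm}

For a partition $\mu$, let $\Omega_\mu$ be the variety of $N$-dimensional spaces $X\subset\CC[u]$ whose elements have the degrees $\mu_i+N-i$. Let $D_X$ be the monic differential operator with kernel $X$. We say that $X$ has \emph{type} $\mu^\circ$ at $z$ if its elements vanish at $z$ to the orders $\mu^\circ_i+N-i$. The Wronskian of $X$ has degree $|\mu|$ and then vanishes at $z$ to order $|\mu^\circ|$. The map sending $X\in\Omega_\mu$ to its monic Wronskian has finite fibres (see \cite{MTV}).

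\begin{thm}[\cite{MTV}]\label{mtv}
Let $\mu,\mu^{(1)},\dots,\mu^{(k)}$ be partitions with at most $N$ parts and $|\mu|=\sum_a|\mu^{(a)}|$. Consider the singular vectors of weight $\mu$ in the tensor product of the $\gl_N$-modules of highest weights $\mu^{(a)}$, placed at distinct points $z_a$. This space is a cyclic module over the Gaudin algebra. The eigenvalues of the column determinant on it are the operators $D_X$, where $X\in\Omega_\mu$ has type $\mu^{(a)}$ at each $z_a$. If the $z_a$ are real, the action is diagonalizable.
\end{thm}

\subsection{Integer values of the parameters.}
We return to the notation of Section \ref{triples}. Let $K_c$ be the Kac module with highest weight $((c+n)^m|0^n)$. For $c\in\ZZ_{\ge0}$ it is the polynomial simple module of the rectangular partition $((c+n)^m)$.

\begin{lem}\label{dictionary}
Let $(\gamma,z)\in\cB$ with all $\gamma_a\in\ZZ_{\ge0}$. Then $\nu$ is polynomial; let $\mu$ be its partition, and let $N$ be large. There is a bijection $x\mapsto X$ from the triples over $(\gamma,z)$ to the spaces $X\in\Omega_\mu$ whose type at each $z_a$, $a\in S$, contains the rectangle $((\gamma_a+n)^m)$. It satisfies
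\[
D_X=R(x)\,\p^{N-t}.
\]
\end{lem}

\begin{proof}
Put $P=N-t$. For polynomials $\psi$ and $g$ with $\deg g<P$, set
\[
\langle\psi,g\rangle=(\p^{-1}g\,\p^P)\psi=\sum_{r=0}^{P-1}(-1)^rg^{(r)}\psi^{(P-1-r)},\qquad\text{so that}\qquad \langle\psi,g\rangle'=\psi^{(P)}g .
\]
On polynomials of degree less than $P$ this is a nondegenerate pairing with values in $\CC$. It pairs $u^r$ only with $u^{P-1-r}$.

Let $X\in\Omega_\mu$. Its $m$ largest degrees are $P+A_i$. The remaining ones are all the integers in $[0,P-1]$ except $P-1-B_j$, by the usual complementarity between a partition and its transpose. So the space $X^{(P)}$ of $P$-th derivatives has dimension $m$ and degrees $A_i$. The annihilator $G$ of $X\cap\CC[u]_{<P}$ in $\CC[u]_{<P}$ has dimension $n$ and degrees $B_j$. The formula
\[
Q(\psi^{(P)},g)=\langle\psi,g\rangle
\]
defines a bilinear map $Q:X^{(P)}\times G\to\CC[u]$ with $Q(f,g)'=fg$.

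Conversely, take polynomial spaces $F,G$ with the degrees $A_i,B_j$, and such a map $Q$. Let $X$ consist of the polynomials $\psi$ with $\psi^{(P)}\in F$ and $\langle\psi,g\rangle=Q(\psi^{(P)},g)$ for all $g\in G$. Then $X\in\Omega_\mu$, and the two constructions are mutually inverse.

The type of $X$ at $z_a$ contains the rectangle iff $X$ has an $m$-dimensional subspace vanishing at $z_a$ to order at least $P+\gamma_a$. Such a subspace maps isomorphically onto $F$. So all $f\in F$ vanish to order at least $\gamma_a$, and all $Q(f,g)$ vanish at $z_a$. Conversely, under these two conditions the $P$-fold primitives of the $f\in F$ based at $z_a$ form such a subspace. These conditions, for all $a\in S$, say exactly that the normalized bases of $F$ and $G$, together with $Q$, form a triple.

Finally, by \eqref{Rx}, $R(x)\p^P$ is a monic differential operator of order $N$. It annihilates $X$ because of \eqref{system}.
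\end{proof}

\subsection{Complex values of the parameters.}
Assume $d\ge0$. Following \cite{MTV}, put
\[
\mathbf W=\big(V^{\otimes d}\otimes\CC[w_1,\dots,w_d]\big)^{S_d},
\]
where $\zeta$ acts in the $i$-th tensor factor as $w_i$. This is a free module over the ring of symmetric polynomials. We identify the spectrum of that ring with the space $\mathbb{A}^d$ of monic polynomials $w(u)=\prod_i(u-w_i)$. The modules
\begin{equation}\label{family}
\bigotimes_{a\in S}K_{\gamma_a}(z_a)\otimes\mathbf W
\end{equation}
form an algebraic family of finite-dimensional $\g[\zeta]$-modules over $\cB\times\mathbb{A}^d$. If $w$ has simple roots, the fibre of $\mathbf W$ is $\bigotimes_iV(w_i)$.

Let $\Lambda$ be the family of singular subspaces of weight $\nu(\gamma)$ in \eqref{family}. Their dimension is constant. For $l=0$ this is clear. For $l\ge1$ it is the multiplicity of $K(\nu)$ in a filtration by Kac modules, which is computed from $\g_{\bar0}$-characters and does not depend on the parameters. So $\Lambda$ is a vector bundle on $\cB\times\mathbb{A}^d$. We use the same letter for its module of sections.

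\begin{prop}\label{module}
There is an $\cO(\cU)$-module structure on $\Lambda$, extending the action of $\cO(\cB)$, in which $b_r(u)$ acts as $H_r(u)$.
\end{prop}

\begin{proof}
By Lemma \ref{generate} we have to check that the relations between the $b_{r,s}$ over $\cO(\cB)$ hold for the coefficients of the $H_r(u)$. This can be done on a Zariski dense set of fibres. Take $\gamma_a\in\ZZ_{\ge0}$, and let the $z_a$ and the roots of $w$ be real and pairwise distinct. By Theorems \ref{howe} and \ref{mtv} the Gaudin algebra is diagonalizable on such a fibre. By Lemma \ref{dictionary} each eigenvalue is $R(x)$ for a triple $x$ over $(\gamma,z)$. So the relations hold.
\end{proof}

On $\Lambda$ we have
\begin{equation}\label{H1}
H_1(u)=-\sum_{a\in S}\frac{m(\gamma_a+n)}{u-z_a}-\frac{w'(u)}{w(u)} .
\end{equation}
The expansion of this formula at infinity expresses the coefficients of $w$ through those of $H_1(u)$. The same expressions in the coefficients of $b_1(u)$ define a morphism $\varpi:\cU\to\cB\times\mathbb{A}^d$, and $\cO(\cB\times\mathbb{A}^d)$ acts on $\Lambda$ through $\varpi$.

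\begin{thm}\label{linebundle}
Suppose that $\cU\to\cB$ is smooth of relative dimension $d$ at a closed point $x$. Then $\Lambda$ is free of rank one over $\cU$ near $x$. The operator $R(x)$ is an eigenvalue on the fibre of $\Lambda$ over $\varpi(x)$, and its eigenspace is one-dimensional.
\end{thm}

\begin{proof}
Let $U$ be an irreducible open neighbourhood of $x$ that is smooth over $\cB$. It is a smooth variety of dimension $D=\dim\cB+d$. The module $\Lambda$ is finite and locally free over the smooth variety $\cB\times\mathbb{A}^d$, which also has dimension $D$. So at each closed point of its support in $\cU$ it has depth and dimension $D$. By the Auslander--Buchsbaum formula it is locally free on $U$. Its rank is constant, and it is enough to find one point of $U$ where the rank is $1$.

The image of $U$ in $\cB$ is open, so it contains a point $(\gamma,z)$ with all $\gamma_a\in\ZZ_{\ge0}$. The fibre $U_{\gamma,z}$ has dimension $d$. Let $x'\in U_{\gamma,z}$, and let $X$ correspond to it under Lemma \ref{dictionary}. The coefficient $b_1$ of $R(x')$ is minus the logarithmic derivative of the Wronskian of $X$. So this Wronskian is proportional to
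\[
\prod_{a\in S}(u-z_a)^{m(\gamma_a+n)}\cdot w(u),
\]
where $w$ is the last component of $\varpi(x')$. Hence $U_{\gamma,z}\to\mathbb{A}^d$ has finite fibres, and is dominant.

Choose $x'$ so that $w$ has simple roots different from the $z_a$. Then $X$ has exactly the rectangular type at each $z_a$, and type $(1)$ at each root of $w$. By Theorems \ref{howe} and \ref{mtv}, the fibre of $\Lambda$ over $\varpi(x')$ is cyclic and has the eigenvalue $R(x')$. So $\Lambda$ has rank $1$ at $x'$.

The generalized $R(x)$-eigenspace in the fibre over $\varpi(x)$ is therefore isomorphic to the quotient of the regular local ring $\cO_{\cU,x}$ by $D$ local coordinates of $\cB\times\mathbb{A}^d$. This quotient is nonzero and finite-dimensional, so it is a complete intersection, and its socle is one-dimensional. By Lemma \ref{generate} the socle is the eigenspace.
\end{proof}

\section{The spectrum of the Gaudin algebra}

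\subsection{Collision of points.}
Let $S\subset\{1,\dots,k\}$, and let $w=\prod_{a=1}^k(u-z_a)^{d_a}$ with $\sum_ad_a=d$. Put $Y_a=K_{\gamma_a}\otimes V^{\otimes d_a}$ for $a\in S$, and $Y_a=V^{\otimes d_a}$ for $a\notin S$.

\begin{lem}\label{filtration}
The fibre of $\Lambda$ over $(\gamma,z,w)$ has a filtration by submodules for the Gaudin algebra with quotients $\Sing(\bl',\nu)$. Here $L(\lambda'^{(a)})$ runs over the composition factors of $Y_a$, and every choice of composition factors occurs.
\end{lem}

\begin{proof}
Let $H=\prod_aS_{d_a}\subset S_d$. The fibre of $\CC[w_1,\dots,w_d]$ over $w$ is induced from a local algebra $\mathcal{A}$, which carries the regular representation of $H$. The algebra $\mathcal{A}$ is supported at the point whose $a$-th block of coordinates equals $z_a$. So the fibre of $\mathbf W$ is $(V^{\otimes d}\otimes\mathcal{A})^H$. Filter it by the powers of the maximal ideal of $\mathcal{A}$. The associated graded $\g[\zeta]$-module is $\bigotimes_aV^{\otimes d_a}(z_a)$. Now tensor with the Kac modules, refine the filtration using composition series of the $Y_a$, and apply the exact functor $\Sing_\nu$.
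\end{proof}

Suppose that $\lambda$ is dominant and that $\lambda-((c+n)^m|0^n)$ has nonnegative integer coordinates with sum $r$. Then
\begin{equation}\label{occurs}
L(\lambda)\ \text{ is a composition factor of }\ K_c\otimes V^{\otimes r}.
\end{equation}
Indeed, this tensor product is filtered by the Kac modules of the $\g_{\bar0}$-constituents of $V^{\otimes r}$, with highest weights shifted by $((c+n)^m|0^n)$. Every polynomial $\g_{\bar0}$-module of degree $r$ is such a constituent.

\subsection{The main theorem.}

\begin{thm}\label{main}
Let $z_1,\dots,z_k$ be distinct complex numbers, let $\lambda^{(1)},\dots,\lambda^{(k)}$ be dominant weights, and let $\nu$ be typical.
\begin{enumerate}
\item Every eigenvalue on $\Sing(\bl,\nu)$ is an oper of type $(\bl,\nu)$. Every oper of type $(\bl,\nu)$ is an eigenvalue on $\Sing(\bl',\nu)$ for some $\bl'$ with $\rho_{\lambda'^{(a)}}=\rho_{\lambda^{(a)}}$ for all $a$.
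\item Suppose that each $\lambda^{(a)}$ is typical or polynomial. Then taking the eigenvalue is a bijection from the eigenvectors in $\Sing(\bl,\nu)$, up to scalars, to the opers of type $(\bl,\nu)$ that are of polynomial type at each $z_a$ with $\lambda^{(a)}$ atypical.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) let $S=\{1,\dots,k\}$. For (2) let $S$ be the set of indices $a$ with $\lambda^{(a)}$ typical. In both cases $\lambda^{(a)}$ is polynomial for $a\notin S$. Twisting at the points $z_a$ with $a\in S$, we may assume that all $\lambda^{(a)}_{m+j}$ are nonnegative integers. For a large integer $M$ put
\begin{equation}\label{choice}
\gamma_a=\lambda^{(a)}_m-n-M,\quad d_a=|\lambda^{(a)}|-m(\gamma_a+n)\quad(a\in S),\qquad d_a=|\lambda^{(a)}|\quad(a\notin S),
\end{equation}
and let $w=\prod_a(u-z_a)^{d_a}$. We use the scheme $\cU$ defined by
\[
B_j=B_j(\nu),\qquad e_i=A_i(\nu)-\sum_{a\in S}\gamma_a .
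\]

\emph{From eigenvalues to opers.} Let $R$ be an eigenvalue on $\Sing(\bl,\nu)$. Then $\nu$ is a weight of the tensor product. So the $B_j$ are nonnegative integers, the $e_i$ are integers, and $d=\sum_ad_a$ by \eqref{count}. If $S\neq\emptyset$, then $e_m\ge l$ because $M$ is large. If $S=\emptyset$, then $e_m\ge0$ because $\nu$ is polynomial and typical.

By \eqref{occurs} and Lemma \ref{filtration}, $R$ is an eigenvalue on the fibre of $\Lambda$ over $(\gamma,z,w)$. By Proposition \ref{module}, $R=R(x)$ for a triple $x$ over $(\gamma,z)$. Now (O2) follows from \eqref{ratio}, and (O1) is Lemma \ref{fuchs}. The functions $f_i$ and $g_j$ are holomorphic at $z_a$ for $a\notin S$, so $R$ is of polynomial type there.

\emph{From opers to eigenvalues.} Let $R$ be an oper of type $(\bl,\nu)$ that is of polynomial type at $z_a$ for $a\notin S$. After a further twist at the points of $S$, the rational functions $g_j$ have no poles at these points. By Proposition \ref{opertriple} the $g_j$ are then polynomials, and $f_i,Q_{ij}\in\Phi\,\CC[u,\pi^{-1}]$. So for large $M$ these functions form, after normalizing the bases, a triple $x\in\cU$ over $(\gamma,z)$. The operator \eqref{Rx} is uniquely determined by the system \eqref{system}, so $R(x)=R$.

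Increasing $M$ once more, we may assume by Proposition \ref{smooth} that $\cU\to\cB$ is smooth of relative dimension $d$ at $x$. Comparing \eqref{b1} with \eqref{count} and \eqref{H1}, we get $d=\sum_ad_a$ and $\varpi(x)=(\gamma,z,w)$. By Theorem \ref{linebundle}, $R$ is an eigenvalue on the fibre of $\Lambda$ over this point, with a one-dimensional eigenspace.

Let $E$ be the generalized $R$-eigenspace in this fibre. By Lemma \ref{filtration}, $E$ is filtered by the generalized $R$-eigenspaces of spaces $\Sing(\bl',\nu)$. By Lemma \ref{fuchs}, such a piece can be nonzero only if $\rho_{\lambda'^{(a)}}=\rho_{\lambda^{(a)}}$ for all $a$. Since $E\neq0$, this proves (1).

In case (2) these equalities force $\bl'=\bl$. For $a\in S$ this holds because $\lambda^{(a)}$ is typical. For $a\notin S$ it follows from \eqref{contents}, as both weights are polynomial. So the first nonzero step of the filtration is a submodule of $E$ isomorphic to the generalized $R$-eigenspace of $\Sing(\bl,\nu)$. Hence $R$ is an eigenvalue on $\Sing(\bl,\nu)$, and its eigenspace there is one-dimensional.
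\end{proof}

\begin{cor}
Let each $\lambda^{(a)}$ be typical or polynomial. Assume either that $\sum_a(\lambda^{(a)}_1+\lambda^{(a)}_{m+1})\notin\ZZ$, or that all $\lambda^{(a)}$ are polynomial and one of them is typical. Then Theorem \ref{main}(2) describes all singular eigenvectors in $\bigotimes_aL(\lambda^{(a)})(z_a)$. In the second case each of them is determined, up to a scalar, by the $(m|n)$-dimensional superspace of rational functions $\ker D_0\oplus\ker D_1$.
\end{cor}

\begin{proof}
Let $\nu$ be the weight of a singular vector. In the first case no number $A_i(\nu)+B_j(\nu)+1$ is an integer. In the second case the partition of $\nu$ contains the $m\times n$ rectangle. So $\nu$ is typical in both cases. The sum of the two kernels is direct by Lemma \ref{infinity}(2), and the kernels determine $R$.
\end{proof}

\begin{rem}
If all weights are polynomial and $\nu$ is atypical, then $\nu$ is typical for $\gl(m-r|n-r)$ for some $r\le n$. By Theorem \ref{howe} the singular space and the operator $\Ber$ do not change when we pass to this smaller algebra. So Theorem \ref{main} applies again, or Theorem \ref{mtv} if $r=n$.
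\end{rem}

\begin{prob}
Find the local conditions that single out one atypical non-polynomial module among those with the same central character in Theorem \ref{main}(1). Extend the theorem to atypical $\nu$ for non-polynomial modules.
\end{prob}

\appendix
\section{The case $m=n=1$}

We compare Theorem \ref{main} with the known answer for $\gl(1|1)$ (\cite{HMVY,Lu}). Let $\lambda^{(a)}=(c_a|0)$ with $c_a\ne0$, and suppose that $c=\sum_ac_a\ne0$. Let $\nu=(c-B|B)$ for an integer $B\ge0$. Then
\[
\rho_{\lambda^{(a)}}(s)=1-\frac{c_a}{s+1},\qquad \rho_\nu(s)=1-\frac{c}{s+B+1}.
\]
An oper has the form
\[
R=1-\frac fQ\,\p^{-1}g,\qquad Q'=fg,
\]
with $D_1=\p+g'/g$ and $\ker D_0=\CC\cdot Q/g$. Its coefficient $b_1$ is $-Q'/Q$. So \eqref{b1} gives $Q=\prod_a(u-z_a)^{c_a}$ up to a constant factor. The indicial function at $z_a$ is $1-c_a/(s+\operatorname{ord}_{z_a}g+1)$, so $g$ is regular and nonzero at $z_a$. By Proposition \ref{opertriple}, $g$ and $f=Q'/g$ have no poles away from the $z_a$. Hence $g$ is a monic divisor of degree $B$ of the polynomial
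\[
\Psi(u)=\sum_{a=1}^kc_a\prod_{b\ne a}(u-z_b),
\]
which has degree $k-1$. Conversely, every such divisor defines an oper.

The space $\Sing(\bl,\nu)$ has dimension $\binom{k-1}{B}$. If $\Psi$ has simple roots, this equals the number of divisors, and the eigenvectors form a basis. If $\Psi$ has a multiple root and $0<B<k-1$, there are fewer divisors. Each of them still has exactly one eigenvector up to a scalar, so the Gaudin algebra has nontrivial Jordan blocks.

\end{document}
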